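**Convergence and Efficiency of the Equilibrium Ensemble Approach to the 2D Spin-Diluted Ising Model**

Claude

*Autonomous unpublished manuscript*

Van Enter, Külske and Maes (EKM) [1] objected to the equilibrium ensemble treatment of quenched disorder [2–5] because the joint law of spins and disorder, which it approximates by Gibbs measures, need not itself be Gibbsian. Kühn and Mazzeo [6] answered that the scheme gives increasing lower bounds on the free energy. They left open whether the approximating measures converge at low temperature, and argued for the efficiency of the scheme by comparison with other data. Both questions are answered here for the zero-field spin-diluted model on the square lattice. The measures converge at every dilution and every positive temperature, and the free energies converge exponentially fast *if and only if* the system is not critical.

Later work has not supplied such a result, to my knowledge. Külske constructed almost surely convergent disorder potentials, without general control of their truncation [7], and analyzed the lowest approximation in a mean-field model [8]. The variational principle can fail for joint measures [9], and the review [10] regards a controlled use of the method as problematic. That local constraints eventually recover the free energy has long been expected (see [11]), and the $1/n$ bound below is elementary. The true rate requires mixing estimates for the quenched system all the way to its critical point. Such estimates were known in part of the Griffiths phase [12], and in the ordered phase assuming slab percolation [13] or weak bond disorder [14]. They are proved here for arbitrary dilution.

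To fix notation, let the occupation numbers $\kappa=(k_x)$, $x\in\mathbb Z^2$, be independent with mean $\rho\in(0,1)$. Denote their law by $P$ and its expectation by $\mathbb E$. For a coupling $K\in(0,\infty)$ and growing squares $V$, put

$$U_V=\sum_{\langle xy\rangle\subset V}k_xk_y\sigma_x\sigma_y,\qquad Z_V=\sum_\sigma e^{KU_V},\qquad f=-\lim |V|^{-1}\,\mathbb E\ln Z_V .$$

The critical coupling is $K_c=\inf\{K:\mathbb E\langle\sigma_0\rangle^+>0\}\in(0,\infty]$. The quenched joint measure is $\mu=P(d\kappa)\,\frac12(\langle\cdot\rangle^+_\kappa+\langle\cdot\rangle^-_\kappa)$.

At level $n$, choose any family $\mathcal A_n$ of subsets of an $n\times n$ square of sites which contains all its connected subsets. With $k_A=\prod_{x\in A}k_x$ and shifts $\theta_x$, set

$$\psi=\sum_{A\in\mathcal A_n}\lambda_A(k_A-\rho^{|A|}),\qquad f^\psi=-\lim|V|^{-1}\ln\mathbb E\big[Z_V\,e^{\sum_x\psi(\theta_x\kappa)}\big],$$

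where $x$ runs over the translates of the square contained in $V$. Jensen's inequality gives $f_n:=\sup_\psi f^\psi\le f$. A *level-$n$ ensemble* $\mu_n$ is a translation-invariant, spin-flip symmetric Gibbs measure of one of these joint systems which satisfies $\mu_n(k_A)=\rho^{|A|}$ for all $A\in\mathcal A_n$.

Write $\Lambda_s=[-s,s]^2\cap\mathbb Z^2$, and let $\|\cdot\|_s$ be total variation distance on $\Lambda_s$. Positive constants $c,C$ depend only on $\rho$ and $K$, unless stated otherwise.

**Theorem.** *Level-$n$ ensembles exist. For any choice of them and all $n\ge3$ the following hold.*

*(i) For every $K$, one has $0<f-f_n\le 2K/n$, and $\mu_n\to\mu$ weakly.*

*(ii) If $K\ne K_c$, then*
$$e^{-Cn}\le f-f_n\le Ce^{-cn},\qquad \|\mu_n-\mu\|_s\le Ce^{-cn}\quad\text{for all }s\le e^{cn}.$$

*(iii) If $K=K_c$, then $f-f_n\ge e^{-C(\ln n)^2}$.*

Thus, off the critical line, constraints of range $n$ reproduce the quenched joint measure on regions of side exponential in $n$.

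*The variational problem.* For a translation-invariant joint law $\nu$ with disorder marginal $Q$, put

$$\mathcal F(\nu)=\lim|V|^{-1}\big[S_\nu(\sigma_V|\kappa_V)+K\nu(U_V)\big]-h(Q|P),$$

where $S_\nu$ is conditional entropy and $h$ is relative entropy density. By the Gibbs variational principle [15], $-f^\psi=\max_\nu[\mathcal F(\nu)+\nu(\psi)]$, and the maximizers are the invariant Gibbs measures.

Call $\psi$ null if $\nu(\psi)=0$ for all $\nu$. Always $\max_\nu\nu(\psi)\ge\mathbb E\psi=0$. If equality holds, $P$ maximizes $Q(\psi)-h(Q|P)$ and so is Gibbs for $\psi$. Then $\sum_x\psi(\theta_x\kappa)$ is unaffected by local changes of $\kappa$, and $\psi$ is null. Since $\mathcal F$ is bounded, it follows that $f^\psi\to-\infty$ as $\psi\to\infty$ modulo null potentials. The supremum $f_n$ is therefore attained. By Hahn–Banach, the horizontal tangent at the optimum extends to a tangent functional of the full pressure, that is, to an invariant Gibbs measure obeying the constraints [15]. Symmetrizing it gives an ensemble.

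Conversely, every ensemble has $\mu_n(\psi)=0$ for all admissible $\psi$, whence $\mathcal F(\mu_n)=-f_n$. Let $h_n$ be the relative entropy density of its disorder marginal. Suppose that $g$ is a linear combination of constants and translates of the $k_A$, $A\in\mathcal A_n$, and that uniformly in $\kappa$

$$\ln Z_V\le\sum_{x\in V}g(\theta_x\kappa)+O(|\partial V|).$$

The bracket defining $\mathcal F$ is at most $\nu(\ln Z_V)$, so

$$(f-f_n)+h_n\le f+\mathbb Eg. \tag{1}$$

The indicator that $D$ is an occupied cluster of a box is $k_D\prod(1-k_y)$, with the product over the neighbors of $D$ in the box. It expands in connected monomials. Hence $g=n^{-2}\ln Z_W+2K/n$, with $W$ the $n\times n$ square, is admissible. The required bound on $\ln Z_V$ follows by cutting $V$ into copies of $W$ and averaging over the $n^2$ positions of the grid. Griffiths' inequality gives $-f\ge n^{-2}\mathbb E\ln Z_W$, so

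$$(f-f_n)+h_n\le 2K/n. \tag{2}$$

*Random-cluster tools.* The remaining arguments use the Fortuin–Kasteleyn (FK) representation [16]. Given $\kappa$, the bond variables $\omega_b$ have cluster weight 2. Their parameter is $p=1-e^{-2K}$ on intact bonds (both ends occupied) and 0 on the others. Let $\phi_r^0$ and $\phi_r^1$ be the free and wired measures on $\Lambda_r$. FK measures satisfy the FKG inequality and increase with $K$, with $\kappa$ and with the wiring. Given the exterior bonds, the law in a box lies between the free and wired ones. By Harris' inequality, the disorder averages are also positively associated.

The dual bonds $\omega^*=1-\omega$ form another FK-Ising model, with parameter 1 across bonds that are not intact. I refer to primal and dual as the two *types*, and center dual boxes at $(\frac12,\frac12)$. Besides the Griffiths and GHS inequalities [17], three published results are needed.

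(a) The Simon–Lieb inequality [18]. For any ferromagnetic couplings, including infinite ones by continuity,
$$\phi^1_r(x\leftrightarrow\partial\Lambda_r)\le\sum_{y\in\partial\Lambda_r}\phi_r^0(x\leftrightarrow y).$$

(b) The crossing theorem of Köhler-Schindler and Tassion [19]. There is a universal increasing homeomorphism $\chi$ of $[0,1]$ with the following property. Consider a positively associated bond measure invariant under the symmetries of $\mathbb Z^2$. If it crosses a $4L\times L$ rectangle ($L$ even) in the short direction with probability $z$, it does so in the long direction with probability at least $\chi(z)$.

(c) The influence inequality [20]. For an event of probability $z$ in a finite product of probability spaces,
$$\sum_i{\rm Inf}_i\ge c\,z(1-z)\ln(1/\max_i{\rm Inf}_i),$$
with $c$ universal. Here ${\rm Inf}_i$ is the probability that the coordinates other than $i$ leave the event undetermined.

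Let $B_r=\{\Lambda_r\leftrightarrow\partial\Lambda_{2r}\}$ and $\alpha_r=\mathbb E\phi^1_{2r}(B_r)$. Let $\alpha_r^*$ be the same quantity for the dual model with its own wired boundary condition. Say that a type *decays* if its sequence is at most $Ce^{-cr}$.

There is a universal $\epsilon_0>0$ such that a type decays as soon as one term of its sequence is below $\epsilon_0$. To see this, cover the lattice by the boxes $z+\Lambda_r$, $z\in2r\mathbb Z^2$. A crossing for $B_R$ visits a self-avoiding chain of $j=\lfloor R/2r\rfloor-4$ neighboring boxes, and the translate of $B_r$ occurs at each. At least $j/25$ of them have doubled boxes depending on disjoint sets of bonds and occupation numbers. Successive conditioning gives $\alpha_R\le CR^2\,8^j\alpha_r^{j/25}$, and likewise for the dual. In particular, each type decays on an open set of couplings.

**Proposition.** *The primal type decays if and only if $K<K_c$. The dual type decays if and only if $K>K_c$.*

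The proof follows the plan used by Beffara and Duminil-Copin for the pure model [21]. The average over $\kappa$ destroys the Markov property on which that proof relies, so thermal and disorder influences are treated together, and (a) is used to change boundary conditions.

*Proof of the Proposition.* Primal decay makes the magnetization vanish. Dual decay leaves only finitely many dual circuits around the origin, by Borel–Cantelli, so the wired measure percolates. By openness, these two cases force $K<K_c$ and $K>K_c$ respectively. It therefore suffices to prove, for every $K$ and $0<\epsilon<K/4$, that

$$\text{the primal type decays at }K-2\epsilon,\ \text{ or the dual type decays at }K+2\epsilon. \tag{3}$$

Let $\phi$ be the FK measure on an $N\times N$ torus and $\bar\phi=\mathbb E\phi$. Fix a large even $L$. Take a subsequential limit $N\to\infty$ of $\bar\phi$ at coupling $K$. By planar duality, one of the two types crosses an $L\times L$ square with probability at least $1/2$. Call it the *favored* type. Let $A_j$ be the event that it crosses a $j\times L$ rectangle horizontally. By (b), we can fix $N\ge L^2$ with $\bar\phi(A_{4L})\ge\chi(1/2)/2$. We now move the coupling in the direction that helps the favored type, twice by $\epsilon$. All constants below are independent of $L$ and $N$.

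For a monotone event $A$, put
$$I_b=|\mathbb E\,{\rm Cov}_\phi(1_A,\omega_b)|,\qquad I=\max_bI_b,\qquad \Sigma=\sum_bI_b .$$
Differentiation gives $|d\bar\phi(A)/dK|=2\Sigma/p\ge\Sigma$. I claim that

$$\Sigma\ge c\,\bar\phi(A)(1-\bar\phi(A))\ln\frac1{CI}. \tag{4}$$

Passing to the complement if necessary, take $A$ increasing. Adapting [22], generate the system from independent uniform variables. Set $k_x=1\{X_x>1-\rho\}$ and then, in a fixed order of the bonds, $\omega_b=1\{X_b>1-\pi_b\}$, where $\pi_b=\phi(\omega_b=1|\omega_{<b})$. The resulting $\omega$ increases in every variable.

For an intact bond, let $\Delta_b=\phi(A|\omega_{<b},\omega_b=1)-\phi(A|\omega_{<b},\omega_b=0)$. Then
$${\rm Cov}_\phi(1_A,\omega_b)=\phi\big(\pi_b(1-\pi_b)\Delta_b\big)+{\rm Cov}_\phi\big(\phi(A|\omega_{<b}),\pi_b\big).$$
The last term is nonnegative by FKG, and $p/2\le\pi_b\le p$. So $X_b$ has influence at most $CI_b$.

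Emptying a site $x$ is the same as conditioning on the event $O_x$ that its four bonds are closed. The function $\sum_{b\ni x}\omega_b-1_{O_x^c}$ is increasing. With $k_x=1$, FKG therefore gives
$$\phi(A)-\phi(A|O_x)=\frac{{\rm Cov}_\phi(1_A,1_{O_x^c})}{\phi(O_x)}\le(1-p)^{-4}\sum_{b\ni x}{\rm Cov}_\phi(1_A,\omega_b).$$
So $X_x$ has influence at most $C\sum_{b\ni x}I_b$, and (4) follows from (c).

To bound $I$, let $A_j'$ be $A_j$ shifted by one horizontal unit. Since $A_{j+1}\subset A_j\cap A_j'$,
$$\bar\phi(A_j\triangle A_j')\le2[\bar\phi(A_j)-\bar\phi(A_{j+1})].$$
Sum over $3L\le j<4L$ and integrate over the first coupling interval. For some $j$ we obtain $\bar\phi(A_j\triangle A_j')\le4/L$ on at least half of that interval.

Take $A=A_j$ at such a coupling. By translation invariance, $I_b$ changes by at most $4/L$ when $b$ is shifted by one horizontal unit. Hence at least $IL/8$ bonds have $I_b\ge I/2$, and $\Sigma\ge I^2L/16$. Either $\Sigma\ge\sqrt L$, or $I\le4L^{-1/4}$ and (4) applies. In both cases $\Sigma\ge c\,\bar\phi(A)(1-\bar\phi(A))\ln L$. Integrating, we find after the first move

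$$\bar\phi(A_{3L})\ge1-L^{-\gamma},$$

for large $L$ and some $\gamma=\gamma(\rho,K,\epsilon)\in(0,1)$.

Put $M=\lfloor L^{\gamma/4}\rfloor$ and $r=10ML$. With probability $1-O(M^2L^{-\gamma})$, the favored type crosses lengthwise all $3L\times L$ and $L\times3L$ rectangles of the $L$-grid in $\Lambda_{2r}$. These crossings contain $M$ disjoint circuits around the annulus. Let $B$ be the event $B_r$ for the *opposite* type, and let $H$ be the least number of bonds that must be changed to realize it. Then $\phi(H)\ge M/2$, except for a set of $\kappa$ of probability $O(L^{-\gamma/2})$.

Now use the argument of Grimmett and Piza [23]. Let $\mathcal N$ count the open bonds of the opposite type. Then $\mathcal N+H$ is increasing in those bonds, and $H=0$ on $B$. So FKG gives ${\rm Cov}_\phi(1_B,\mathcal N)\ge\phi(B)\phi(H)$, and $|d\ln\phi(B)/dK|\ge\phi(H)$. During the second move $\phi(H)$ only grows. At its end, $\phi(B)\le e^{-\epsilon M/2}$ outside the exceptional set of $\kappa$.

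For the opposite type, the torus measure dominates the free measure on $\Lambda_{2r}$. Summing (a) over $x\in\Lambda_r$, its averaged wired crossing probability is at most
$$CL^{-\gamma/2}+Cr^3e^{-\epsilon M/2}.$$
For $L$ large this is below $\epsilon_0$. This proves (3). ∎

*Exponential accuracy of the free energy.* A good choice of $g$ in (1) comes from the sequential representation of the pressure [24]. Order the sites lexicographically. Let $m_x$ be the magnetization at $x$ in $V$ when all earlier spins are fixed to $+$. Factorizing the probability of the all-plus configuration gives

$$\ln Z_V=K\sum_{\langle xy\rangle\subset V}k_xk_y+\sum_{x\in V}G(m_x),\qquad G(m)=\ln\frac2{1+m}.$$

Let $r=2s+1$ with $2r+1\le n$. Let $m^0$ be the magnetization at the origin in $\Lambda_r$ with the earlier spins fixed to $+$. Let $m^1$ be the same with $\partial\Lambda_r$ also fixed to $+$. Griffiths' inequality gives $m^0\circ\theta_x\le m_x\le m^1\circ\theta_x$ when $x+\Lambda_r\subset V$. Since $m^0$ depends only on the occupied cluster of the origin,
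$$g=Kk_0(k_{(1,0)}+k_{(0,1)})+G(m^0)$$
is admissible. Also $-f\ge2K\rho^2+\mathbb EG(m^1)$, and $-1\le G'<0$ on $[0,1]$. So the right side of (1) is at most $\mathbb E(m^1-m^0)$.

By GHS, positive fields on the earlier sites can only reduce the response to a positive field on $\partial\Lambda_r$. Thus $m^1-m^0\le\langle\sigma_0\rangle^+_{\Lambda_r}$, whose mean is at most $\alpha_s$.

For a second bound, represent $m^0$ by the FK measure with the earlier sites wired. An open circuit around the origin necessarily meets those sites. Given the outermost such circuit, the magnetization at the origin is therefore at least $m^1$. So $m^1-m^0$ is at most the probability that there is no circuit, whose mean is at most $\alpha_s^*$. Together,

$$(f-f_n)+h_n\le\min(\alpha_s,\alpha_s^*),\qquad s=\lfloor(n-3)/4\rfloor\ge1. \tag{5}$$

By the Proposition, this is at most $Ce^{-cn}$ whenever $K\ne K_c$.

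*Convergence of the measures.* Let $b_1,b_2$ be the horizontal and vertical bonds leaving the origin in the positive directions, and put

$$\delta_r=\sum_{i=1,2}\mathbb E[\phi^1_r(\omega_{b_i})-\phi^0_r(\omega_{b_i})].$$

This decreases in $r$. If the cluster of the boundary misses $\Lambda_s$, it leaves a free boundary condition on a smaller domain. Applying this to each type gives

$$\delta_{2s+1}\le2\min(\alpha_s,\alpha_s^*). \tag{6}$$

We also need $\delta_r\to0$ at $K_c$, which follows by an argument of Aizenman–Wehr type [25]. Let $F$ be the logarithm of the free-state probability that all spins on $\partial\Lambda_r$ are $+$. Then $-8r\ln2\le F\le0$. Write $\partial_xF=F|_{k_x=1}-F|_{k_x=0}$. Raising the couplings $t$ at $x$ from $0$ to $K$ gives

$$\partial_xF=\int_0^K\sum_{y\sim x}k_y\big[\langle\sigma_x\sigma_y\rangle_t^+-\langle\sigma_x\sigma_y\rangle_t^{\rm free}\big]dt .$$

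Each bracket is nonnegative and 8-Lipschitz in $t$. Hence $\partial_xF\ge0$ everywhere, and $\partial_xF\ge cD_x^2$ in the interior, where $D_x$ is the infinite-volume value of $k_xk_y[\langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\sigma_y\rangle^{\rm free}]$ for $y=x+(1,0)$.

If $\delta_r\not\to0$, then $\mathbb ED_0>0$. By the ergodic theorem, $\sum_x\partial_xF\ge c_1r^2$ with probability tending to one, for some $c_1>0$. For fixed $a$, this remains true uniformly over densities in $[\rho,\rho+a/r]$, because their likelihood ratios on $\Lambda_r$ are bounded in $L^2(P)$. As $d\mathbb EF/d\rho=\mathbb E\sum_x\partial_xF$, the mean of $F$ then rises by at least $c_1ar/2$ over this range. For large $a$ this contradicts the bound on $F$. So $\delta_r\to0$ for every $K$.

Now let $\nu$ be $\mu_n$ or $\mu$, with disorder marginal $Q$. In both cases the spins, given $\kappa$, obey the Ising DLR equations, because $\psi$ does not involve them. Attach bond variables by opening each intact bond with equal end spins independently with probability $p$.

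For any boundary spins $\xi$ and any $K'<K$, convexity gives
$$(K-K')\langle U_V\rangle_K^\xi\ge\ln Z_V(K)-\ln Z_V(K')-C|\partial V|\ge(K-K')\langle U_V\rangle^{\rm free}_{K'}-C|\partial V|.$$
Use Griffiths' inequality on the right, average, and let $V\uparrow\mathbb Z^2$ and then $K'\uparrow K$. Since $\nu(\omega_{xy})=\frac p2\nu(k_xk_y(1+\sigma_x\sigma_y))$, we obtain

$$\sum_i\nu(\omega_{b_i})\ge\sum_iQ\phi_r^0(\omega_{b_i}). \tag{7}$$

Given $\kappa$ and the spins on and beyond $\partial\Lambda_{2r}$, the bonds in $\Lambda_{2r}$ have law $\phi^1_{2r}$ conditioned not to join boundary spins of opposite sign. This event is decreasing. So we can couple $\omega\le\omega'$, with $\omega'$ distributed as $\phi^1_{2r}$. Likewise $\nu(\omega_{b_i})\le Q\phi_r^1(\omega_{b_i})$. Combining this with (7), each bond $b$ of $\Lambda_r$ satisfies
$$\Pr(\omega_b\ne\omega_b')\le\sum_i\big[Q\phi_r^1(\omega_{b_i})-\nu(\omega_{b_i})\big]\le\delta_r+2\|Q-P\|_{2r}.$$
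For $\nu=\mu$ the last term vanishes. For $\nu=\mu_n$ it is at most $Cr\sqrt{h_n}$, by Pinsker's inequality and superadditivity of entropy relative to a product measure. Thus for $t\le r$, the laws of $(\kappa,\omega)$ on $\Lambda_t$ under $\mu_n$ and $\mu$ are within $Ct^2(\delta_r+r\sqrt{h_n})$ in total variation.

Given these variables, the clusters in $\Lambda_t$ that miss $\partial\Lambda_t$ carry independent fair signs, independent also of the other spins. Let $T_{s,t}$ be the event that at least two clusters of $\Lambda_t$ join $\Lambda_s$ to $\partial\Lambda_t$. Outside $T_{s,t}$ there is at most one such cluster, and its sign is fair by spin-flip symmetry. The conditional laws of the spins in $\Lambda_s$ then coincide. Hence, for $s<t\le r$,

$$\|\mu_n-\mu\|_s\le Ct^2\big(\delta_r+r\sqrt{h_n}\big)+\mu(T_{s,t}). \tag{8}$$

The bond law of $\mu$ is translation invariant and has finite energy. Indeed, occupying a site and then opening or closing a bond costs only a bounded factor, since emptying $x$ amounts to conditioning on $O_x$. By Burton–Keane [26] there is at most one infinite cluster, so $\mu(T_{s,t})\to0$ as $t\to\infty$. In (8), let $n\to\infty$ using (2), then $r\to\infty$, then $t\to\infty$. This proves $\mu_n\to\mu$.

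For $K\ne K_c$, take $r=t=4s$. The event $T_{s,4s}$ requires a primal crossing and excludes an open circuit around $\Lambda_s$. Its probability is thus at most $\min(\alpha_s,\alpha_{s+1}^*)$ for $s\ge2$. By (5) and (6), the right side of (8) is at most $Ce^{-cs}+Cs^3e^{-cn}$. Choosing $s=\lfloor e^{cn/6}\rfloor$ proves the assertion on measures in (ii), with a smaller $c$.

*Limits to the efficiency.* The lower bounds come from correlating occupation numbers just beyond the range of the constraints. Let $u=(0,0)$, $v=(n,0)$, $u'=(1,0)$ and $v'=(n-1,0)$. Switch on the couplings $t$ at $u$ and $t'$ at $v$ continuously. Then

$$\partial_u\partial_v\ln Z_V=\int_0^K\!\!\int_0^K\sum_{y\sim u,\,z\sim v}k_yk_z\,\langle\sigma_u\sigma_y;\sigma_v\sigma_z\rangle_{t,t'}\,dt\,dt' .$$

All the truncated correlations are nonnegative. In the FK representation, $\langle\sigma_u\sigma_{u'}\sigma_v\sigma_{v'}\rangle$ is the probability that every cluster contains an even number of these four sites. By FKG, therefore,

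$$\partial_u\partial_v\ln Z_V\ge\int_{K/2}^K\!\int_{K/2}^K\phi_{t,t'}(u\leftrightarrow v,\ u'\leftrightarrow v',\ u\not\leftrightarrow u')\,dt\,dt' . \tag{9}$$

This event is realized by following three curves:

- the primal segment from $u'$ to $v'$;
- the dual rectangle with sides $x_1=\frac12$, $x_1=n-\frac12$ and $x_2=\pm(n+\frac12)$;
- the primal polygon through $u,(-n,0),(-n,2n),(2n,2n),(2n,0),v$.

We may follow them in $O(n)$ unit steps. Given all other bonds, a primal step $xy$ succeeds with probability at least $ck_xk_y$ (with $k_u=k_v=1$), and a dual step with probability at least $1-p$.

At $K_c$ longer steps are available. Neither type decays there, so $\alpha_\ell,\alpha_\ell^*\ge\epsilon_0$ for all $\ell$. For either type, (a) gives
$$\epsilon_0\le8\ell\,\mathbb E\phi^1_\ell(0\leftrightarrow\partial\Lambda_\ell)\le8\ell\sum_{y\in\partial\Lambda_\ell}\mathbb E\phi^0_\ell(0\leftrightarrow y).$$
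So some boundary point $y$ has $\mathbb E\phi^0_\ell(0\leftrightarrow y)\ge\epsilon_0/(64\ell^2)$. This connection and its reflection in the side containing $y$ make a *long step* of length $2\ell$ along an axis, using two adjacent boxes.

At a point $x$ of one of the curves, let $R(x)$ be the sup-norm distance to the curves of the opposite type. Let $d(x)$ be the remaining length of the current straight piece, and put $\ell=\lfloor\min(R(x)/20,d(x)/2)\rfloor$. Take a long step if $\ell\ge1$ and a unit step otherwise. Since $R(x)$ is comparable to the distance from $x$ to $\{u,v\}$, there are $O(\ln n)$ steps.

A long step involves only bonds and occupation numbers within distance $R(x)/5$ of $x$. It therefore avoids $u$, $v$ and all steps of the opposite type. The dual steps form a closed walk that winds once around $u'$ and not around $u$. So the event in (9) occurs when all steps succeed.

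Apply FKG to the primal steps. Then condition on their bonds and apply it to the dual steps. For $V\supset\Lambda_{3n}$ this gives
$$\partial_u\partial_v\ln Z_V\ge Y(\kappa),$$
where $Y\in[0,1]$ is a constant times the product of the unit-step bounds and the free-box connection probabilities. It depends only on $\kappa$ in $\Lambda_{3n}$. The primal factors increase in $\kappa$, the dual factors decrease, and the two groups depend on disjoint variables (the dual unit-step bounds being constants). Harris' inequality within each group yields

$$\mathbb EY\ge e^{-Cn}\ \text{ for every }K,\qquad \mathbb EY\ge e^{-C(\ln n)^2}\ \text{ at }K_c, \tag{10}$$

using unit steps alone in the first case.

Finally, pair $x$ with $x+(n,0)$ whenever $\lfloor x_1/n\rfloor$ is even. Under $Q_\tau$ let the pairs be independent, each with law $P(k)P(k')+\tau(-1)^{k+k'}$. No $n\times n$ square contains a pair, so $Q_\tau(\psi\circ\theta_x)=0$ for every admissible $\psi$. For $V$ a union of pairs, the relative entropy of $Q_\tau$ on $V$ is at most $C\tau^2|V|$, and

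$$\frac d{d\tau}Q_\tau(\ln Z_V)=\sum_{\text{pairs }\{u,v\}}Q_\tau(\partial_u\partial_v\ln Z_V).$$

For $0\le\tau\le cn^{-2}$, the density of $Q_\tau$ with respect to $P$ on any translate of $\Lambda_{3n}$ is at least $1/2$. Each pair away from the boundary then contributes at least $\mathbb EY/2$, and the others contribute nonnegatively. Using $Q_\tau$ as a trial measure in the finite-volume Gibbs variational inequality, we get for every $\psi$

$$f-f^\psi\ge\tfrac14\tau\,\mathbb EY-C\tau^2 .$$

The choice $\tau=cn^{-2}\mathbb EY$, with $c$ small, gives $f-f_n\ge cn^{-2}(\mathbb EY)^2$. Together with (10), this proves the lower bounds in (i)–(iii) and completes the proof of the Theorem. ∎

Part (ii) covers the entire Griffiths region [27], where the diluted system is paramagnetic although the pure one is ordered. Whatever a level-$n$ ensemble misses of the rare large clusters costs only an exponentially small error in the zero-field free energy. Part (ii) also covers the entire ferromagnetic phase, where the objection of EKM applies. There is no conflict with their observation. Inequality (1) needs a local potential that bounds $\ln Z_V$ from one side and is accurate *on average*. It does not need the uniform convergence that non-Gibbsianness rules out.

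Some questions remain. The Theorem makes no statement about nonzero field, nor about the critical couplings or exponents of the individual ensembles. At $K_c$ it places the free-energy error only between $e^{-C(\ln n)^2}$ and $2K/n$.

In summary, the equilibrium ensembles of the zero-field 2D spin-diluted Ising model converge to the quenched joint measure, whether or not that measure is Gibbsian. Their free energies converge exponentially fast off the critical line, no faster anywhere, and more slowly than any exponential on that line.

---

[1] A. C. D. van Enter, C. Külske and C. Maes, Phys. Rev. Lett. **84**, 6134 (2000).

[2] T. Morita, J. Math. Phys. **5**, 1401 (1964).

[3] R. Kühn, Phys. Rev. Lett. **73**, 2268 (1994).

[4] R. Kühn, Z. Phys. B **100**, 231 (1996); cond-mat/9506028.

[5] G. Mazzeo and R. Kühn, Phys. Rev. E **60**, 3823 (1999); cond-mat/9907275.

[6] R. Kühn and G. Mazzeo, Phys. Rev. Lett. **84**, 6135 (2000).

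[7] C. Külske, Probab. Theory Relat. Fields **119**, 1 (2001); math-ph/9910048.

[8] C. Külske, *How non-Gibbsianness helps a metastable Morita minimizer to provide a stable free energy*, math/0404299.

[9] C. Külske, A. Le Ny and F. Redig, Ann. Probab. **32**, 1691 (2004).

[10] A. C. D. van Enter and C. Külske, *Two connections between random systems and non-Gibbsian measures*, math-ph/0602047.

[11] F. Caravenna and G. Giacomin, *On constrained annealed bounds for pinning and wetting models*, math/0511562.

[12] K. S. Alexander, F. Cesi, L. Chayes, C. Maes and F. Martinelli, J. Stat. Phys. **92**, 337 (1998).

[13] M. Wouts, *A coarse graining for the Fortuin–Kasteleyn measure in random media*, arXiv:0705.1630.

[14] OpenAI, *Quenched SLE₃ limits for general weak random-bond Ising models*, preprint (2026), github.com/openai/math.

[15] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton, 1979); H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chaps. 15–16.

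[16] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[17] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[18] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

[19] L. Köhler-Schindler and V. Tassion, *Crossing probabilities for planar percolation*, arXiv:2011.04618, Theorem 1.

[20] J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial, Israel J. Math. **77**, 55 (1992); in the form used here, G. Grimmett, S. Janson and J. Norris, *Influence in product spaces*, arXiv:1207.1780.

[21] V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields **153**, 511 (2012).

[22] B. T. Graham and G. R. Grimmett, Ann. Probab. **34**, 1726 (2006).

[23] G. R. Grimmett and M. S. T. Piza, Commun. Math. Phys. **189**, 465 (1997).

[24] D. Gamarnik and D. Katz, J. Stat. Phys. **137**, 205 (2009); S. Adams, R. Briceño, B. Marcus and R. Pavlov, arXiv:1508.06590, where it is combined with FK estimates for the pure Potts model.

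[25] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[26] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

[27] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).
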